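\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\one{\mathbf 1}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Chern classes of transversal intersections]{A short proof of the intersection formula for Chern classes of singular complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Milnor classes, Schwartz-MacPherson classes, Fulton-Johnson classes, local Euler obstruction, transversality.}
\subjclass{Primary 14C17; Secondary 14M10, 32S60}

\begin{abstract}
Callejas-Bedregal, Morgado and Seade expressed the Schwartz-MacPherson, Fulton-Johnson and Milnor classes of a transversal intersection of singular local complete intersections through the classes of the factors. We prove their theorem directly from the definitions. The local step, for which earlier proofs use constructible sheaves or stratified Morse theory, or quote a slicing property of the Euler obstruction, is replaced by one linear homotopy.
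\end{abstract}

\maketitle

\section*{Introduction}

The total Chern class of a complex manifold extends to singular varieties in more than one way. A compact local complete intersection $X$ has a Schwartz-MacPherson class $c^{SM}(X)$, built from limits of tangent spaces, and a Fulton-Johnson class $c^{FJ}(X)$, built from its equations. The Milnor class
$$
{\mathcal M}(X)=(-1)^{\dim X}\big(c^{FJ}(X)-c^{SM}(X)\big)\in H_*(X;\Z)
$$
records the discrepancy. We give a short proof of the following result of Callejas-Bedregal, Morgado and Seade \cite[Theorem 1]{CMS}.

\begin{Thm}\label{main}
Let $M$ be a compact complex manifold of dimension $n$. For $j=1,\dots,r$, let $X_j\subset M$ be the zero scheme of a regular section $s_j$ of a holomorphic vector bundle $E_j$ of rank $d_j\geq1$. Suppose that the $X_j$ carry Whitney stratifications that meet transversally, and put $X=X_1\cap\dots\cap X_r$. Then, in $H_*(X;\Z)$:
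\begin{itemize}
\item[(i)] $c^{SM}(X)=c(TM|_X)^{1-r}\cap\big(c^{SM}(X_1)\cdots c^{SM}(X_r)\big)$;
\item[(ii)] $c^{FJ}(X)=c(TM|_X)^{1-r}\cap\big(c^{FJ}(X_1)\cdots c^{FJ}(X_r)\big)$;
\item[(iii)] ${\mathcal M}(X)=(-1)^{\dim X}c(TM|_X)^{1-r}\cap\big(\prod_j c^{FJ}(X_j)-\prod_j c^{SM}(X_j)\big)$.
\end{itemize}
\end{Thm}

The products are the refined ones, $a_1\cdots a_r=\Delta^!(a_1\times\dots\times a_r)$, where $\Delta:M\to M^r$ is the diagonal. Transversality means that $\Delta$ is transversal to every product of strata $S_1\times\dots\times S_r$. As in \cite[\S2]{CMS}, it suffices that $\Delta$ be transversal to some Whitney stratification of $X_1\times\dots\times X_r$.

The substance of the theorem is (i), which comes from a Verdier-Riemann-Roch formula for restriction to a submanifold. In \cite{CMS} that formula is proved with constructible complexes and vanishing cycles, using the index theorem that identifies the multiplicities of a characteristic cycle with normal Morse indices. Sch\"urmann had proved it for all non-characteristic maps, and deduced (i) for $r=2$ \cite{Sch2}; see \cite{Sch1} for a route through Verdier specialization. The proof in \cite{Sch2} rests on the compatibility of characteristic cycles with pull-back. This is a theorem of microlocal sheaf theory \cite[Chapter IX]{KS}, which for transversal maps also follows from stratified Morse theory \cite[Example 3.50]{MS}. Parusi\'nski and Pragacz \cite[\S1]{PP} and Ohmoto \cite[\S3]{Ohm} work instead with Mather classes. Their approach takes as an input the invariance of the Euler obstruction under transversal slices. It also requires a comparison of Nash blow-ups, which is delicate because these need not commute with transversal slices (Example \ref{nash}).

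We read both a constructible function and its Chern class off one conormal cycle (Proposition \ref{two}). These two formulas are classical, see \cite{Sab,Gin,Ken}, and we prove them in a few lines. We then restrict the cycle to the submanifold, as Sch\"urmann does in \cite{Sch2}. The simplification lies in the next step, which we have not seen elsewhere. We compute no multiplicity of the restricted cycle. For dimension reasons it is the cycle of \emph{some} function, and the homotopy \eqref{homotopy} shows that this function is the restriction of the original one.

Apart from MacPherson's definition of $c^{SM}$, the proof uses only Whitney stratifications and the formal properties of Thom and Chern classes. It needs no sheaves, Morse theory, isotopy lemma or resolution of singularities, nor the functoriality of MacPherson's classes. Section 1 proves the restriction formula, in the non-characteristic form of \cite{Sch2}, and Section 2 deduces Theorem \ref{main}.

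\section{Chern classes and restriction to a submanifold}

\subsection{Thom classes}
Homology is Borel-Moore homology with integer coefficients; see \cite[\S19.1]{Ful}. The top homology group of a compact analytic space of pure dimension is free on the classes of its irreducible components. We omit pull-backs of bundles from the notation.

Let $\sigma$ be a continuous section of a complex vector bundle of rank $k$ on a space $A$, with zero set $A_0$. The Thom class pulls back to a class $u(\sigma)\in H^{2k}(A,A\setminus A_0)$, and cap product with it maps $H_l(A)$ to $H_{l-2k}(A_0)$. This operation obeys the projection formula for proper maps, and $u(\sigma\oplus\tau)=u(\sigma)\cup u(\tau)$. If $A_0$ is compact and $a\in H_{2k}(A)$, we put
$$
\ind(\sigma,a)=\deg\big(u(\sigma)\cap a\big).
$$
This integer is unchanged by a homotopy of sections whose zeros stay in a compact set.

Let $i:W\hookrightarrow V$ be a closed submanifold of a complex manifold. For a space $A$ over $V$, the Gysin map $i^!:H_*(A)\to H_*(A|_W)$ is cap product with the pull-back of the Thom class of $W$ in $H^*(V,V\setminus W)$. It commutes with proper push-forward, restriction to open sets, and cap products. Over a chart in which $W$ is given by the vanishing of some coordinates $z''$, it is cap product with $u(z'')$.

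\subsection{Chern classes and conormal varieties}
Let $V$ be a compact complex manifold of dimension $m$ and $Z\subset V$ an irreducible subvariety. The Nash blow-up $\nu:\tilde Z\to Z$ is the closure of $\{(z,T_zZ):z\in Z_{\rm reg}\}$ in the Grassmann bundle of $TV$. It carries a tautological bundle $\tilde T\subset TV$. Given $x\in Z$, take coordinates $z$ centred at $x$, and let $\sigma$ be the section of $\tilde T$ obtained by projecting the vector $z$ orthogonally. Over a small ball, $\sigma$ vanishes only on $\nu^{-1}(x)$. The Mather class and the local Euler obstruction are
$$
c^{Ma}(Z)=\nu_*\big(c(\tilde T)\cap[\tilde Z]\big),\qquad \Eu_Z(x)=\ind(\sigma,[\tilde Z]),
$$
the index being taken over that ball. It does not depend on the coordinates. The functions $\Eu_Z$, extended by zero, form a basis of the constructible functions on $V$. If $\alpha=\sum b_Z\Eu_Z$ vanishes outside a closed analytic set $Y$, then every $Z$ that occurs lies in $Y$, and one defines \cite{MacP}
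$$
c_*(\alpha)=\sum b_Z\,c^{Ma}(Z)\in H_*(Y),\qquad c^{SM}(Y)=c_*(\one_Y).
$$
For any Whitney stratification of $Y$, with connected strata, only closures of strata occur in the expansion of $\one_Y$ (see \cite{BS}, or Remark \ref{constant} below).

The conormal variety $T^*_ZV\subset T^*V$ is the closure of the conormal bundle of $Z_{\rm reg}$. It is an irreducible cone of dimension $m$. In coordinates we write covectors as $(z,\xi)$, with $\xi(v)=\sum\xi_lv_l$. Whitney stratifications adapted to any finite family of analytic sets exist \cite{Wh}. If $Z$ is a union of strata and $x$ lies in the stratum $S\subset Z$, then Whitney's two conditions say the following.
\begin{itemize}
\item[(a)] Every covector of $T^*_ZV$ at $x$ vanishes on $T_xS$.
\item[(b)] Given $\varepsilon>0$, one has $|\xi(z-y)|\leq\varepsilon\,|\xi|\,|z-y|$ for all $(z,\xi)\in T^*_ZV$ and $y\in S$ with $z$ and $y$ close enough to $x$.
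\end{itemize}
Indeed, these are the usual conditions for $S$ and the dense stratum of $Z$, extended to the closure by continuity.

For $\alpha=\sum b_Z\Eu_Z$ put
$$
C(\alpha)=\sum(-1)^{\codim Z}\,b_Z\,[T^*_ZV],
$$
and let $\Lambda(\alpha)$ be the support of this cycle. A hat denotes closure in the bundle of lines $\pi:\mathbb P(T^*V\oplus\C)\to V$. Thus for a closed cone $\Lambda$, the compact set $\widehat\Lambda$ consists of the points $[\xi:\lambda]$ with $\xi\in\Lambda$.

\begin{proposition}\label{two}
Let $\alpha$ be a constructible function on $V$ that vanishes outside the closed analytic set $Y$. Then
\begin{equation}\label{global}
c(TV)^{-1}\cap c_*(\alpha)=\pi_*\big(c({\mathcal O}(1))^{-1}\cap\widehat C(\alpha)\big)\quad\text{in }H_*(Y).
\end{equation}
Moreover, over a small ball in any chart centred at a point $x$,
\begin{equation}\label{local}
\alpha(x)=\ind\big(z-\bar\xi,\,C(\alpha)\big),
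\end{equation}
where $z-\bar\xi$ is regarded as a section of the trivial bundle $\C^m$ on $\Lambda(\alpha)$.
\end{proposition}

\begin{proof}
By linearity we may take $\alpha=\Eu_Z$. Let $q=\codim Z$, and let $K=(TV/\tilde T)^*$ be the annihilator of $\tilde T$, a bundle of rank $q$ on $\tilde Z$. The natural maps from $K$ and $\mathbb P(K\oplus\C)$ onto $T^*_ZV$ and its closure are proper, and they are isomorphisms over $Z_{\rm reg}$. So both right-hand sides can be computed on these bundles.

Put $h=c_1({\mathcal O}(1))$. The class $\sum_l h^l\cap[\mathbb P(K\oplus\C)]$ pushes forward to $c(K)^{-1}\cap[\tilde Z]$, with $h^{q+l}$ giving the term of degree $l$ \cite[\S\S3.1--3.2]{Ful}. Hence $(-1)^q(1+h)^{-1}\cap[\mathbb P(K\oplus\C)]$ pushes forward to
$$
c(K^*)^{-1}\cap[\tilde Z]=c(TV)^{-1}c(\tilde T)\cap[\tilde Z].
$$
Applying $\nu_*$ gives \eqref{global}.

In the chart, $\xi\mapsto\bar\xi$ is an antilinear isomorphism of $K$ onto $\tilde T^\perp$. So on $K$ we have
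$$
z-\bar\xi=\sigma\oplus w\in\tilde T\oplus\tilde T^\perp,\qquad w=(z-\sigma)-\bar\xi .
$$
Over a small ball this vanishes only where $z=\xi=0$. The map $w:K\to\tilde T^\perp$ is a homeomorphism over $\tilde Z$ that multiplies the orientation of the fibres by $(-1)^q$. Its zero set is therefore a copy of $\tilde Z$, and $u(w)\cap(-1)^q[K]=[\tilde Z]$. Thus the right-hand side of \eqref{local} is $\ind(\sigma,[\tilde Z])=\Eu_Z(x)$.
\end{proof}

\begin{remark}\label{constant}
The fact quoted from \cite{BS} also follows from \eqref{local}. By (b), for $y\in S$ near $x$, the map $z-y-\bar\xi$ has $(y,0)$ as its only zero on $T^*_ZV$ over a fixed ball about $x$. Its index $\Eu_Z(y)$ is therefore locally constant on $S$. Since $\Eu_Z=1$ on $Z_{\rm reg}$, descending induction on the strata writes $\one_Y$ as a combination of the Euler obstructions of their closures.
\end{remark}

\subsection{The Verdier-Riemann-Roch formula}
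A closed complex submanifold $i:W\hookrightarrow V$ is \emph{non-characteristic} for $\alpha$ if no non-zero covector of $\Lambda(\alpha)$ at a point $x\in W$ vanishes on $T_xW$. If $W$ is transversal to a Whitney stratification of $Y$, then it is non-characteristic for $\one_Y$. Indeed, by (a), such a covector would vanish on $T_xS+T_xW=T_xV$, where $S$ is the stratum of $x$.

The following statement is \cite[Corollary 2.7]{Sch2}.

\begin{theorem}\label{vrr}
Let $\alpha$ be a constructible function on $V$ that vanishes outside the closed analytic set $Y$. If $W$ is non-characteristic for $\alpha$, then
$$
c(TW)^{-1}\cap c_*(\alpha|_W)=i^!\big(c(TV)^{-1}\cap c_*(\alpha)\big)\quad\text{in }H_*(Y\cap W).
$$
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda(\alpha)$, and let $\rho:T^*V|_W\to T^*W$ be the restriction of covectors.

\smallskip
\emph{Step 1. The formula holds with some function $\beta$ in place of $\alpha|_W$.}
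Choose a Whitney stratification of $Y$ in which $Y\cap W$ and the varieties occurring in $\alpha$ are unions of strata. By (a), $\rho$ maps $\Lambda|_W$ into $\Lambda'=\bigcup_{S\subset W}T^*_{\overline S}W$, which has pure dimension $\dim W$. As $\rho$ kills no non-zero covector of $\Lambda|_W$, it extends to a map of compact spaces
$$
\hat\rho:\widehat\Lambda|_W\longrightarrow\widehat{\Lambda'},\qquad[\xi:\lambda]\longmapsto[\rho(\xi):\lambda],
$$
and $\hat\rho^*{\mathcal O}(1)={\mathcal O}(1)$. The class $\hat\rho_*i^!\widehat C(\alpha)$ has degree $2\dim W$, so it is an integer combination of the components of $\widehat{\Lambda'}$. In other words,
\begin{equation}\label{beta}
\hat\rho_*\,i^!\widehat C(\alpha)=\widehat C(\beta)
\end{equation}
for a constructible function $\beta$ on $W$ that vanishes outside $Y\cap W$. Cap \eqref{beta} with $c({\mathcal O}(1))^{-1}$ and push forward to $Y\cap W$. By \eqref{global} and the projection formula, we get
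$$
i^!\big(c(TV)^{-1}\cap c_*(\alpha)\big)=c(TW)^{-1}\cap c_*(\beta).
$$

\emph{Step 2. One has $\beta(x)=\alpha(x)$ for every $x\in Y\cap W$.}
Take coordinates $z=(z',z'')$ centred at $x$ with $W=\{z''=0\}$, and split $\xi=(\xi',\xi'')$ accordingly, so that $\rho(\xi)=\xi'$. There is a $\delta>0$ such that, on $\Lambda$ and over a small ball,
$$
|\xi'|^2\geq2\delta\,|\xi|^2\qquad\text{and}\qquad|\xi(z)|\leq\delta\,|\xi|\,|z|.
$$
If the first inequality failed for every $\delta$ and every ball, a sequence of unit covectors of $\Lambda$ would converge to one at $x$ with $\xi'=0$, contrary to the hypothesis. The second is (b) with $y=x$, after shrinking the ball.

Now consider on $\Lambda$, over this ball, the homotopy
\begin{equation}\label{homotopy}
\Phi_t(z,\xi)=\big(z'-\bar\xi',\;z''-t\,\bar\xi''\big),\qquad0\leq t\leq1 .
\end{equation}
At a zero of $\Phi_t$ we have $|z|\leq|\xi|$, and hence
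$$
2\delta\,|\xi|^2\leq|\xi'|^2+t\,|\xi''|^2=\xi(z)\leq\delta\,|\xi|^2 .
$$
This forces $\xi=0$ and $z=0$. So $\Phi_1=z-\bar\xi$ and $\Phi_0=(z'-\bar\xi')\oplus z''$ have the same index on $C(\alpha)$. On the open sets $\lambda\neq0$, the map $\hat\rho$ restricts to the proper map $\rho:\Lambda|_W\to\Lambda'$, and \eqref{beta} reads $\rho_*i^!C(\alpha)=C(\beta)$. Using \eqref{local} on $V$ and on $W$, we conclude that
\[
\alpha(x)=\ind\big(\Phi_0,C(\alpha)\big)=\ind\big(z'-\bar\xi',\,i^!C(\alpha)\big)=\ind\big(z'-\bar\xi',\,C(\beta)\big)=\beta(x).\qedhere
\]
\end{proof}

\section{Formulas for a transversal intersection}

Keep the notation of Theorem \ref{main}, and set $Y=X_1\times\dots\times X_r\subset M^r$. The next lemma is due to Kwieci\'nski \cite{Kw}. It follows at once from the definitions; the multiplicativity of $\Eu$ is already noted in \cite{MacP}.

\begin{lemma}\label{product}
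One has $c^{SM}(Y)=c^{SM}(X_1)\times\dots\times c^{SM}(X_r)$.
\end{lemma}

\begin{proof}
Let $Z=Z_1\times\dots\times Z_r$ be a product of irreducible subvarieties. Its Nash blow-up is the product of the $\tilde Z_j$. The bundle $\tilde T$ and, in a product chart, the section $\sigma$ are the direct sums of those of the factors. Since Chern classes and Thom classes are multiplicative,
$$
c^{Ma}(Z)=c^{Ma}(Z_1)\times\dots\times c^{Ma}(Z_r),\qquad\Eu_Z(x_1,\dots,x_r)=\prod_j\Eu_{Z_j}(x_j).
$$
Now expand each factor of $\one_Y(x_1,\dots,x_r)=\prod_j\one_{X_j}(x_j)$ in Euler obstructions and apply $c_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The products of strata form a Whitney stratification of $Y$ transversal to $\Delta$. The existence of such a stratification is all that we use.

(i) The diagonal is non-characteristic for $\one_Y$, the restriction of $\one_Y$ to it is $\one_X$, and $\Delta^*T(M^r)=TM^{\oplus r}$. Theorem \ref{vrr} and Lemma \ref{product} give
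$$
c(TM)^{-1}\cap c^{SM}(X)=c(TM)^{-r}\cap\Delta^!\big(c^{SM}(X_1)\times\dots\times c^{SM}(X_r)\big).
$$
Capping with $c(TM)$ gives (i).

(ii) If $s$ is a regular section of a bundle $E$ on $M$, its zero scheme has fundamental class $[Z(s)]=u(s)\cap[M]$, multiplicities included (see \cite[\S\S14.1, 19.2]{Ful}). By definition, $c^{FJ}(Z(s))=c(TM)c(E)^{-1}\cap[Z(s)]$. Transversality gives $\codim X\geq\sum d_j$, so the section $s=s_1\oplus\dots\oplus s_r$ of $E=E_1\oplus\dots\oplus E_r$, which defines $X$, is regular. Hence
$$
[X_1]\cdots[X_r]=\big(u(s_1)\cup\dots\cup u(s_r)\big)\cap[M]=u(s)\cap[M]=[X].
$$
Chern classes commute with cross products and with $\Delta^!$, so
$$
c^{FJ}(X_1)\cdots c^{FJ}(X_r)=c(TM)^r\,c(E)^{-1}\cap[X]=c(TM)^{r-1}\cap c^{FJ}(X).
$$

(iii) Subtract (i) from (ii) and multiply by $(-1)^{\dim X}$.
\end{proof}

The following example is not needed for the proof. It explains why we restrict conormal cycles rather than Nash blow-ups.

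\begin{example}\label{nash}
Let $Z\subset\C^8$ be the image of the finite injective map
$$
F(t,x,y)=(t,\;x^2,\;y^2,\;txy,\;x^3,\;x^2y,\;xy^2,\;y^3),
$$
and let $L\subset Z$ be the first coordinate axis. As $F$ is an immersion where $(x,y)\neq0$, the set $Z\setminus L$ is smooth. The tangent vector $\partial F/\partial t$ differs from the basis vector $e_1$ by a vector of length $|xy|\leq{\rm dist}(F,L)$. So $\{Z\setminus L,L\}$ satisfies Verdier's condition (w), and is therefore a Whitney stratification \cite{Ver}. The hyperplane $W=\{t=0\}$ is transversal to it.

Along the curve $t=bx$, $y=ax^2$, as $x\to0$, the tangent spaces of $Z$ converge to
$$
\langle e_1,\;e_2,\;2a\,e_3+b\,e_4+e_6\rangle .
$$
Since $a,b\in\C$ are arbitrary, $\nu^{-1}(0)$ has dimension $2=\dim(Z\cap W)$. Thus $\nu^{-1}(W)$ has a component of full dimension lying over the origin, and it is not the Nash blow-up of $Z\cap W$.
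\end{example}

\begin{remark}
When the data are algebraic, Theorem \ref{main} holds in the Chow group $A_*(X)$, with the same proof. Formula \eqref{global}, Step 1 and Lemma \ref{product} are valid there, with Fulton's Gysin map. The equalities \eqref{beta} and $[X_1]\cdots[X_r]=[X]$ concern cycles of top dimension, and the cycle map commutes with Gysin maps \cite[\S19.2]{Ful}. So they mean the same in both theories. In particular the function $\beta$ is the same, and Step 2 applies unchanged.
\end{remark}

\end{document}
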